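# Best Move Identification in Game Trees: The Impact of Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many noisy leaf evaluations are needed to find the best move in a min-max tree of arbitrary depth. We compute the characteristic time and the optimal sampling weights in polynomial time, and give an efficient algorithm that attains the lower bound as the risk $\delta$ tends to $0$. We also quantify the price of pruning: following only $m$ alternatives at each choice of a player costs, in the worst case, a factor between $\sqrt{1+1/m}$ and $1+1/m$. This answers questions left open by Kaufmann and Koolen (2017). When lines of play may merge, approximating the characteristic time within any constant factor is NP-hard.

## 1. Introduction

A game-playing program chooses its move by expanding a tree of positions and evaluating its frontier, often by random play-outs. When evaluations are exact, most of them are superfluous. In a regular tree with $n$ leaves and fixed branching, the proof that a move is best involves of the order of $\sqrt n$ leaves, and alpha-beta pruning exploits this (Knuth and Moore, 1975). When evaluations are random, the program must also decide how many times to repeat each one.

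We consider the standard model of this problem (Teraoka et al., 2014; Kaufmann and Koolen, 2017). The tree is known, each leaf yields independent samples with an unknown mean, and the means are propagated to the root by minima and maxima. The goal is to name the best move with error probability at most $\delta$, from as few samples as possible.

**Content.** Kaufmann and Koolen proved that about $T^*(\mu)\log(1/\delta)$ samples are necessary, where $T^*(\mu)$ is the value of a max-min program with exponentially many cases. At depth two they found that the optimal weights vanish outside an alpha-beta proof, which suggested an optimal form of stochastic pruning. They left three questions open. Can the program be solved efficiently? What becomes of this sparsity in deeper trees? Can an efficient algorithm attain the bound?

We answer all three, for every tree and every one-parameter exponential family.

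- The program can be solved in time polynomial in $n$ and in the number of digits required.
- Exact sparsity fails at depth three. However, at any depth, $m$ alternatives per choice suffice up to a factor $1+1/m$, and the order $1/m$ cannot be improved.
- An efficient algorithm attains the lower bound asymptotically, with a remainder polynomial in $n$ and $T^*(\mu)$.

**Connections to the State of the Art.** The guarantees of Teraoka et al. (2014), Kaufmann and Koolen (2017) and Huang et al. (2017) multiply $\log(1/\delta)$ by a sum over all leaves. This sum can be of order $n$ when $T^*(\mu)$ is of order $\sqrt n$. Generic asymptotically optimal methods exist (Degenne and Koolen, 2019; Degenne et al., 2019; Wang et al., 2021). They need an oracle for the program or for its inner minimization, or a list of its convex cases. To our knowledge, no polynomial-time oracle was known for deep trees. The closest result is that of Nameki et al. (2026), who solve the problem of comparing the root value with a *given* threshold. At a fixed level $\theta$, our recursion (2) is theirs.

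Our approach comes from the work of Garivier, Ménard and Rossi (2017) on thresholding bandits with increasing means. They show that monotonicity reduces the relevant alternatives to a curve, obtained by clipping the means at one level $\theta$. They then get sparse weights by moving mass between arms, and optimize the weights through an exact projection. In a game tree the means are arbitrary, but the *value* is monotone in them, and this allows the same three steps. The new difficulty is that the set of leaves to clip changes with $\theta$, among exponentially many candidates. We handle it with Carathéodory's argument and with the formula balancing of Brent (1974). The division of our algorithm into exploration and verification follows Karnin (2016).

**Organization.** Section 2 analyzes the lower bound and the price of pruning. Section 3 presents the algorithm, and Section 3.1 the solver on which it relies. Section 4 treats games in which lines of play merge, and Section 5 lists what remains open. The longer proofs are in the appendices.

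### 1.1 Notation and Setting

The tree has $n$ leaves. Each internal node is a max node or a min node and has at least two children. The root is a max node, and its children are the *moves*. For a vector $\lambda$ indexed by the leaves, $V_\ell(\lambda)=\lambda_\ell$ at a leaf, and $V_v(\lambda)$ is the maximum or minimum of the children's values at an internal node $v$.

The leaf distributions have densities $e^{\xi x-\psi(\xi)}$ in a regular exponential family, whose means form an open interval $I$. Bernoulli laws and Gaussian laws of unit variance are the main examples. We write $\xi(x)$ and $\sigma^2(x)$ for the natural parameter and the variance of the law with mean $x$, and $d(x,y)$ for the Kullback–Leibler divergence between the laws with means $x$ and $y$. Let $\mathcal M$ be the set of $\mu\in I^n$ with a unique best move $a^*(\mu)$.

**Definition of a $\delta$-correct algorithm.** An algorithm draws leaves adaptively, stops after $\tau_\delta$ draws and outputs a move. It is $\delta$-correct if, for every $\mu\in\mathcal M$, it stops almost surely and outputs $a^*(\mu)$ with probability at least $1-\delta$.

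## 2. Lower Bounds

For a move $a$ and weights $w\in\mathbb R_+^n$, let
$$
\mathrm{Alt}_a=\Big\{\lambda\in I^n:\max_{b\ne a}V_b(\lambda)\ge V_a(\lambda)\Big\},\qquad
G_a(\mu,w)=\inf_{\lambda\in\mathrm{Alt}_a}\sum_\ell w_\ell\,d(\mu_\ell,\lambda_\ell).
$$
The function $G_a(\mu,\cdot)$ is concave, nondecreasing and positively homogeneous. It vanishes unless $a$ is the unique best move of $\mu$. Call $|w|=\sum_\ell w_\ell$ the *mass* of $w$, and call $w$ *admissible* for $\mu$ if $G_{a^*(\mu)}(\mu,w)\ge1$. The characteristic time is
$$
T^*(\mu)=\min\{|w|: w\text{ admissible}\}=\Big(\max_{|\omega|=1}G_{a^*(\mu)}(\mu,\omega)\Big)^{-1}. \tag{1}
$$

**Theorem 1** (Kaufmann and Koolen, 2017). *For $\delta\le1/2$, every $\delta$-correct algorithm satisfies $\mathbb E_\mu[\tau_\delta]\ge T^*(\mu)\,\mathrm{kl}(\delta,1-\delta)$ for all $\mu\in\mathcal M$. Here $\mathrm{kl}$ is the Bernoulli divergence, so that $\mathrm{kl}(\delta,1-\delta)\sim\log(1/\delta)$ as $\delta\to0$.*

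They state this for Bernoulli leaves, but the proof, that of Garivier and Kaufmann (2016), applies to any exponential family. Their infimum runs over the models whose best move is not $a$. These are dense in $\mathrm{Alt}_a$, as one sees by slightly raising the leaves below the best competitor.

Fix $\mu\in\mathcal M$ and $a=a^*(\mu)$. Let $\theta_+=V_a(\mu)$ and $\theta_-=\max_{b\neq a}V_b(\mu)$. The cost of clipping leaf $\ell$ at level $\theta$ is
$$
d_\ell(\theta)=\begin{cases}d(\mu_\ell,\min(\mu_\ell,\theta))&\text{if $\ell$ is in the subtree of $a$,}\\ d(\mu_\ell,\max(\mu_\ell,\theta))&\text{otherwise.}\end{cases}
$$
The *choice nodes* are the max nodes in the subtree of $a$ and the min nodes in the subtrees of the other moves. To prove that $a$ is best, one good child suffices at a choice node, whereas all children must be examined at the other nodes. For every node other than the root, set
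$$
F_\ell=w_\ell d_\ell\ \text{ at a leaf},\qquad F_v=\sum_{c}F_c\ \text{ at a choice node},\qquad F_v=\min_cF_c\ \text{ otherwise}, \tag{2}
$$
where $c$ ranges over the children of $v$. Finally, let $D=F_a$ and $U=\min_{b\ne a}F_b$.

**Lemma 2.** *The functions $D$ and $U$ are continuous. The function $D$ is nonincreasing with $D(\theta_+)=0$, and $U$ is nondecreasing with $U(\theta_-)=0$. Moreover,*
$$
G_a(\mu,w)=\min_{\theta_-\le\theta\le\theta_+}\big(D(\theta)+U(\theta)\big).
$$
*If $\theta$ is a minimizer, the infimum defining $G_a$ is attained at a vector $\lambda$ with $\lambda_\ell\in\{\mu_\ell,\theta\}$ for all $\ell$.*

The proof is in Appendix A.1.

A *certificate* is a set of leaves obtained by starting from all the moves, then keeping one child at each choice node and all children at the other nodes. Certificates are the minimal proofs of alpha-beta search.

### 2.1 The Two-valued Case

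When the means take only two values, the characteristic time has a closed form. Consider Gaussian leaves with means in $\{0,\Delta\}$. Call a leaf *useful* if it has mean $\Delta$ and lies below $a$, or has mean $0$ and lies below another move. Take a smallest certificate made of useful leaves. Let $C_+$ be the number of its leaves below $a$, and $C_-$ the number of its other leaves.

**Proposition 3.** *In this case, $T^*(\mu)=2\big(\sqrt{C_+}+\sqrt{C_-}\big)^2/\Delta^2$.*

*Proof.* On $[0,\Delta]$ we have $D(\theta)=A(\Delta-\theta)^2/2$ and $U(\theta)=B\theta^2/2$, where $A$ and $B$ result from running (2) on the weights of the useful leaves, with $0$ at the other leaves. The least mass that makes this recursion output $1$ at a node is the minimum of the children's least masses at a choice node, and their sum elsewhere. The least mass producing $(A,B)$ is therefore $C_+A+C_-B$. By Lemma 2, $w$ is admissible if and only if $1/A+1/B\le\Delta^2/2$. The Cauchy–Schwarz inequality concludes. ∎

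In the alternating $b$-ary tree of depth $h$, this gives $T^*(\mu)\asymp b^{\lceil h/2\rceil}/\Delta^2$, although there are $b^h$ leaves.

### 2.2 On the Characteristic Time and the Price of Pruning

**On the support of the optimal weights.** Say that $w$ is *$m$-pruned* if every choice node has at most $m$ children whose subtrees carry positive mass. Let $T_m^*(\mu)$ be the least mass of an admissible $m$-pruned vector. The depth-two result of Kaufmann and Koolen says that $T_1^*=T^*$. In deeper trees, the most useful child of a choice node depends on the level $\theta$, and it pays to combine several children.

**Theorem 4.** *Let $m\ge1$.*

1. *In any tree, every admissible $w$ can be turned into an admissible $m$-pruned vector of mass at most $(1+1/m)|w|$. In particular, $T_m^*(\mu)\le(1+1/m)\,T^*(\mu)$.*
2. *For every $\varepsilon>0$, there are a tree of depth three and a model $\mu\in\mathcal M$ such that $T^*_m(\mu)\ge\big(\sqrt{1+1/m}-\varepsilon\big)\,T^*(\mu)$.*

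The first bound depends on neither the depth nor the size of the tree. In the alternating $b$-ary tree of depth $h$, an $m$-pruned vector charges at most $b\,(mb)^{h/2}$ leaves.

**On the order of the characteristic time.** With the convention $1/0=\infty$, let
$$
H(\theta)=\min_{\Pi\text{ certificate}}\ \sum_{\ell\in\Pi}\frac1{d_\ell(\theta)} .
$$
For a given $\theta$, this is computed in one pass over the tree.

**Corollary 5.** *For every $\mu\in\mathcal M$, $\ \frac12\inf_\theta H(\theta)\le T^*(\mu)\le\inf_\theta H(\theta)$.*

The factor $1/2$ is attained in Proposition 3 when $C_+=C_-$. Theorem 4 and Corollary 5 are proved in Appendix A.

## 3. An Asymptotically Optimal Algorithm

For $\rho\ge1$, choose a closed interval $J(\rho)\subset I$ on which $\sup\sigma^2/\inf\sigma^2\le\rho$, in such a way that $J(\rho)$ increases to $I$. One may take $J(\rho)=\mathbb R$ for Gaussian leaves, and $J(\rho)=\{x:4x(1-x)\ge1/\rho\}$ for Bernoulli leaves.

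The algorithm has an accuracy parameter $\eta\in(0,1/4]$ and a pruning parameter $m\in\{1,2,\dots,\infty\}$. In round $r\geq 1$, let $\rho_r=r/\eta$, let $\pi_r$ be the coordinatewise projection onto $J(\rho_r)$, and set
$$
x_r=\log\frac{2n8^r}{\eta},\qquad k_r=\Big\lceil\frac{\rho_r2^rx_r}{\eta^2}\Big\rceil,\qquad y_r=2\log\frac{3^n8^r}{\eta},
$$
$$
\beta_r=(1+\eta)\Big(\log\frac{2^r}{\delta}+n\log\Big(1+\frac2\eta\Big)\Big),\qquad s_r=\frac{\big(\sqrt{\beta_r}+\sqrt{\rho_ry_r}\big)^2}{(1-\eta)^2}.
$$

> **Algorithm 1.** For $r=1,2,\dots$, with fresh samples at each step:
>
> **Exploration.** Draw each leaf $k_r$ times, and let $\nu$ be the image under $\pi_r$ of the empirical means. If $\nu\notin\mathcal M$, go to the next round. Otherwise, set $a=a^*(\nu)$.
>
> **Design.** Compute an $m$-pruned $w$, admissible for $\nu$, with $|w|\le(1+\eta)(1+1/m)\,T^*(\nu)$. If $|w|>2^r$, go to the next round.
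>
> **Verification.** Draw each leaf $N_\ell=\lceil s_rw_\ell\rceil$ times. Let $\nu'$ be the image under $\pi_r$ of the new empirical means, with $\nu'_\ell=\nu_\ell$ when $N_\ell=0$. If $G_a(\nu',N)\ge\beta_r$, stop and output $a$.

**Theorem 6 (Asymptotic optimality).** *Algorithm 1 is $\delta$-correct. There is an absolute constant $C$ such that the following holds for all $\mu\in\mathcal M\cap J(1/\eta)^n$. With $\bar T=2+T^*(\mu)$ and $Q=Cn\bar T\eta^{-3}\log^2(n\bar T/\eta)$,*
$$
\mathbb E_\mu[\tau_\delta]\le\Big[\Big(1+\frac1m\Big)T^*(\mu)+C\eta\bar T\Big]\log\frac1\delta+Q . \tag{3}
$$
*The expected number of rounds is $O(\log\bar T)$, and the exploration steps use at most $Q$ draws in expectation. With probability at least $1-\eta$, there is only one verification step.*

*In particular, for $m=\infty$ and $\eta=\min\big(1/4,\log^{-1/4}(1/\delta)\big)$, every $\mu\in\mathcal M$ satisfies*
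$$
\limsup_{\delta\to0}\frac{\mathbb E_\mu[\tau_\delta]}{\log(1/\delta)}\le T^*(\mu).
$$

The proof is in Appendix B. For fixed $\eta$ and $m$, the algorithm really does prune: with probability at least $1-\eta$, all the draws go to a single $m$-pruned subtree, except for the exploration draws, whose expected number is bounded independently of $\delta$.

### 3.1 On the Implementation of Algorithm 1

We must evaluate $G_a$ and solve (1). Call *arc* a function of the form
$$
\theta\mapsto\alpha_0+\alpha_1\xi(\theta)+\alpha_2\psi(\xi(\theta)).
$$
Each $d(x,\cdot)$ is an arc. Since $\psi$ is strictly convex, two distinct arcs meet at most twice. We count as one operation an arithmetic operation, a comparison, a square root, an evaluation of $\xi$ or $\psi$, or the computation of the crossing points of two arcs. For Gaussian leaves, arcs are parabolas.

A function has *$p$ pieces* if $I$ can be cut into at most $p$ intervals on each of which it is an arc. Each minimum in (2) may triple the number of pieces, so a direct induction gives a bound that is exponential in the depth. The true number is polynomial.

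**Lemma 7.** *Consider a formula built from minima and sums, with $k$ inputs that are used once each and have two pieces each. The function it defines has $2k^5$ pieces.*

This is proved in Appendix C.1.

**Theorem 8.** *Let $\mu\in\mathcal M$, $a=a^*(\mu)$ and $\kappa=T^*(\mu)\max_{\ell,\ell'}d(\mu_\ell,\mu_{\ell'})$.*

1. *For any $w$, the value $G_a(\mu,w)$ and a minimizing alternative can be computed exactly in $O(n^6)$ operations.*
2. *For any $\eta\in(0,1]$ and any $m$, an admissible $m$-pruned $w$ with $|w|\le(1+\eta)(1+1/m)T^*(\mu)$ can be computed in $O\big(n^8\log(n\kappa/\eta)\big)$ operations.*

*Proof.* Write $D+U$ as a formula with $n-1$ binary operations. Evaluate it from the leaves up, storing each function as a list of arcs and merging adjacent equal arcs. By Lemma 7, each operation takes $O(n^5)$ steps. On each piece of $D+U$ within $[\theta_-,\theta_+]$, the minimum is attained at an endpoint or at $\theta=-\alpha_1/\alpha_2$. This gives the optimal level, and tracing back the minima in (2) gives $\lambda$.

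The vector $(d(\mu_\ell,\lambda_\ell))_\ell$ is a supergradient of $G_a(\mu,\cdot)$ at $w$. We can therefore run the ellipsoid method on $X=\{\omega\ge0:|\omega|\le1\}$. Let $f$ be a concave function bounded in absolute value by $B$ on a convex body that contains a ball of radius $r$ and lies in a ball of radius $R$. After $t\ge2n^2\log(R/r)$ steps, the method finds a point where $f$ is within $(2BR/r)e^{-t/(2n^2)}$ of its maximum (Bubeck, 2015, Theorem 2.4).

Here $R/r\le2n$. Constant vectors belong to $\mathrm{Alt}_a$, so we may take $B=\max d(\mu_\ell,\mu_{\ell'})$. Let $g$ be the value of $G_a$ at the uniform probability vector. By monotonicity and homogeneity,
$$
\frac1{nT^*(\mu)}\le g\le\frac1{T^*(\mu)}. \tag{4}
$$
Accuracy $\eta g/2$ is thus reached in $O(n^2\log(n\kappa/\eta))$ steps, at a point $\omega$ with $G_a(\mu,\omega)\ge(1-\eta/2)/T^*(\mu)$. Then $\omega/G_a(\mu,\omega)$ is admissible, with mass at most $(1+\eta)T^*(\mu)$. Pruning is needed only if $m<n$, and the procedure of Appendix A.2 then takes $O(n^6)$ operations. ∎

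In round $r$, the solver need not be called if the value $g$ computed for $\nu$ is below $2^{-r}/n$, because (4) then gives $T^*(\nu)>2^r$. Otherwise $T^*(\nu)\le n2^r$, which bounds the cost of the call.

For moderate accuracy, a linear program can replace the ellipsoid method. Let $\rho$ be the ratio of the largest to the smallest variance on $[\min_\ell\mu_\ell,\max_\ell\mu_\ell]$. Let $K=\lceil\rho\sqrt n/\eta\rceil$, and take equally spaced levels $\theta_-=\theta_0<\dots<\theta_K=\theta_+$. Minimize $|w|$ over $w\ge0$ and variables $z_{v,k}$, subject to the following constraints for each $k$:

- $z_{\ell,k}\le w_\ell d_\ell(\theta_k)$ at each leaf;
- $z_{v,k}\le\sum_cz_{c,k}$ at each choice node;
- $z_{v,k}\le z_{c,k}$ for each child $c$ of any other internal node $v$ below the root;
- $z_{a,k}+z_{b,k}\ge1$ for each move $b\ne a$.

**Proposition 9.** *For $\eta\in(0,1)$, this program has size $O(\rho\,n^{3/2}/\eta)$. Any solution $w$ satisfies $|w|\le T^*(\mu)$ and $G_a(\mu,w)\ge(1-\eta)^2$.*

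The proof is in Appendix C.3. For Gaussian leaves with rational means the program has rational data, so it is also solved in polynomial time in the bit model.

## 4. Games with Transpositions

In many games, different sequences of moves lead to the same position. The tree then becomes an acyclic graph, in which a leaf may have several parents. The definition of $T^*(\mu)$ and Theorem 1 are unchanged, but the computational results above have no analogue. Let $s$ be the size of the graph, and let $\bar T=2+T^*(\mu)$.

**Theorem 10.** *Fix $c\ge1$, and consider graphs of depth three with Bernoulli leaves whose means lie in $[1/4,3/4]$.*

1. *It is NP-hard to approximate $T^*(\mu)$ within a factor $c$.*
2. *Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no $\delta$-correct algorithm both runs in time polynomial in $s$, $\log(1/\delta)$ and the number of draws made so far, and satisfies*
$$
\mathbb E_\mu[\tau_\delta]\le c\,T^*(\mu)\log(1/\delta)+(s\bar T)^c\log^{1-1/c}(1/\delta).
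$$

*Proof.* A *cover* of a hypergraph is a set of vertices that meets every edge. Guruswami and Lee (2018) prove that, for every $k\ge2$, it is NP-hard to distinguish between the following two cases:

- (Y) the vertices can be partitioned into $k$ covers $X_1,\dots,X_k$;
- (N) some probability measure on the vertices gives mass at least $1/2$ to every cover.

Given a hypergraph, let move 1 be a leaf of mean $1/2$. Let move 2 be the minimum over the edges of the maximum over the vertices of the edge, each vertex being a leaf of mean $1/4$. The best move is 1.

In case (Y), let $\lambda^j$ be obtained from $\mu$ by raising the leaves of $X_j$ to $3/4$. Its best move is 2. Since the $X_j$ are disjoint and $d(1/4,3/4)\le1$,
$$
\sum_{j=1}^k\sum_\ell w_\ell\,d(\mu_\ell,\lambda^j_\ell)\le|w|\quad\text{for all }w\geq0. \tag{5}
$$
Hence $T^*(\mu)\ge k$.

In case (N), put weight $32$ on move 1, and $64$ times the measure on the vertices. In any alternative, either move 1 has mean at most $3/8$, or the vertices with mean at least $3/8$ form a cover. In both cases, leaves of total weight at least $32$ move by at least $1/8$. Pinsker's inequality $d(x,y)\ge2(x-y)^2$ shows that the weights are admissible, so $T^*(\mu)\le96$. Since $k$ is arbitrary, the first claim follows.

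For the second claim, take $k\ge3010c$. Choose $\delta$ so that $L=\log(1/\delta)$ is polynomial in $s$ and $(98s)^cL^{1-1/c}\le L$; in particular $L\geq10$. Simulate the algorithm under $\mu$ for $t=\lceil300cL\rceil$ draws. In case (N), $\mathbb E_\mu[\tau_\delta]\le97cL$, so it stops within $t$ draws with probability at least $2/3$.

In case (Y), apply (5) to the expected numbers of draws. For some $j$, the divergence between the laws of the simulation under $\mu$ and under $\lambda^j$ is at most $t/k$. The event $A$ of stopping within $t$ draws with output 1 has probability at most $\delta$ under $\lambda^j$. By data processing, $\mathbb P_\mu(A)L-\log2\le t/k$, so $\mathbb P_\mu(A)\le0.17$. The algorithm thus stops within $t$ draws with probability at most $0.17+\delta<1/3$. The simulation distinguishes (Y) from (N) in randomized polynomial time. ∎

## 5. Conclusion

Clipping at a single level reduces the lower bound for best move identification to a one-dimensional problem with polynomially many pieces. The bound can therefore be computed and attained efficiently at any depth. The sparsity observed at depth two survives in approximate form, at a worst-case price of $1+\Theta(1/m)$. Once lines of play can merge, not even the order of the bound can be computed efficiently, unless P = NP.

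Several questions remain. The exact price of pruning lies between $\sqrt{1+1/m}$ and $1+1/m$. The exponents in Theorem 8 and the remainder in (3) are not optimized, and we have not evaluated the algorithm experimentally. Trees with chance nodes are also open, since an average of values cannot be clipped at a single level.

## Appendix A. Proofs for the Lower Bounds

### A.1 The One-level Formula

*Proof of Lemma 2.* We claim that $F_v(\theta)$ is the least cost $\sum_\ell w_\ell d(\mu_\ell,\lambda_\ell)$ of ensuring $V_v(\lambda)\le\theta$ if $v$ is in the subtree of $a$, and of ensuring $V_v(\lambda)\ge\theta$ otherwise.

At a leaf, $d(\mu_\ell,\cdot)$ increases with the distance to $\mu_\ell$ on each side, so clipping is optimal. At a choice node the condition must hold for all children, and their costs add because their subtrees are disjoint. At any other node it must hold for one child. This proves the claim by induction, with a minimizer that only moves leaves to $\theta$. The stated properties of $D$ and $U$ follow.

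Now $\lambda\in\mathrm{Alt}_a$ if and only if $V_a(\lambda)\le\theta\le V_b(\lambda)$ for some $\theta\in I$ and some $b\ne a$. The two inequalities involve disjoint sets of leaves, so $G_a=\inf_\theta(D+U)$. For $\theta<\theta_-$ we have $D(\theta)\ge D(\theta_-)=(D+U)(\theta_-)$, and symmetrically for $\theta>\theta_+$. The infimum is thus attained on $[\theta_-,\theta_+]$. ∎

In particular, $G_a(\mu,\cdot)$ is continuous, and it is positive when all weights are. The extrema in (1) are therefore finite and attained.

### A.2 The Price of Pruning: Upper Bound

*Proof of Theorem 4, part 1.* Let $w$ be admissible, so that $D(\theta_-)\ge1$ and $D(\theta_+)=0$. By continuity, there are levels $\theta_1>\dots>\theta_m$ in $[\theta_-,\theta_+]$ with
$$
D(\theta_k)=\frac k{m+1},\qquad\text{and hence}\qquad U(\theta_k)\ge1-\frac k{m+1}. \tag{6}
$$

Suppose that a choice node $v$ has more than $m$ children whose subtrees have masses $W_c>0$. Their vectors $z_c=(F_c(\theta_k))_{k\le m}\in\mathbb R^m$ satisfy a nontrivial relation $\sum_ct_cz_c=0$. Choose its sign so that $\sum_ct_cW_c\ge0$. Then $t^*=\max_ct_c$ is positive.

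Multiply all weights in the subtree of each such $c$ by $1-t_c/t^*\ge0$. By homogeneity, $F_c$ is multiplied by the same factor. So $F_v(\theta_k)$ is unchanged for every $k$, and (6) is preserved. The mass does not increase, and at least one more leaf has weight zero. After at most $n$ such steps we obtain an $m$-pruned $w'$ that satisfies (6), with $|w'|\le|w|$.

Consider $D$ and $U$ for $w'$. For $\theta\in[\theta_{k+1},\theta_k]$, monotonicity gives
$$
D(\theta)+U(\theta)\ge D(\theta_k)+U(\theta_{k+1})\ge\frac m{m+1}.
$$
The same bound follows from $U$ alone when $\theta\ge\theta_1$, and from $D$ alone when $\theta\le\theta_m$. Hence $(1+1/m)w'$ is admissible. ∎

*Proof of Corollary 5.* Take $\theta$ with $H(\theta)<\infty$. Put weight $1/d_\ell(\theta)$ on each leaf of a minimizing certificate. By induction, $F_v(\theta)\ge1$ at every node kept by the certificate. So $D(\theta)\ge1$ and $U(\theta)\ge1$, and monotonicity gives $D+U\ge1$ everywhere. Thus $T^*(\mu)\le H(\theta)$.

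Conversely, apply the construction above with $m=1$ to an optimal $w$. For $w'$, every move $b$ satisfies $F_b(\theta_1)\ge1/2$. This inequality passes to the only child of positive mass at a choice node, and to all children at the other nodes. We reach a certificate on which $w'_\ell d_\ell(\theta_1)\ge1/2$. Hence $H(\theta_1)\le2|w'|\le2T^*(\mu)$. ∎

### A.3 The Price of Pruning: Lower Bound

*Proof of Theorem 4, part 2.* We start with Gaussian leaves. Fix integers $M,L,P\ge2$. Set $A=PM$, and for $0\le i\le M$ set $z_i=i/M$ and $x_i=1-\sqrt{z_i}$. The tree has two moves.

- Move 1 is a min node with $A$ leaves of mean $1$.
- Move 2 is a min node with $M$ children. Child $i$ is a max node with one leaf of mean $x_i$ and $2AL^2z_i$ leaves of mean $-L$.

The best move is 1, we have $[\theta_-,\theta_+]=[0,1]$, and move 2 is the only choice node.

Given $w$, let $2q$ be the smallest weight below move 1. Below child $i$, let $2g_i$ be the weight of the leaf of mean $x_i$, and $2p_i$ the smallest weight of the other leaves. On $[0,1]$,
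$$
D(\theta)=q(1-\theta)^2,\qquad U(\theta)=\sum_{i=1}^M\min\big(g_i(\theta-x_i)_+^2,\ p_i(\theta+L)^2\big).
$$
Moreover,
$$
|w|\ge2A\Big(q+2L^2\sum_iz_ip_i\Big)+2\sum_ig_i, \tag{7}
$$
with equality when the weights are constant within each group of leaves.

*An unpruned design.* Take $q=1$, $p_i=1/(ML^2)$ and $g_i=1/\big(M(x_{i-1}-x_i)^2\big)$. Let $\theta\in[x_j,x_{j-1}]$. Then $D(\theta)\ge(j-1)/M$, and each of the $M-j$ children $i>j$ contributes at least $1/M$ to $U(\theta)$. So $D+U\ge1-1/M$ on $[0,1]$. By (7),
$$
T^*(\mu)\le\frac M{M-1}\Big(2A\Big(2+\frac1M\Big)+C_M\Big),
$$
where $C_M=2\sum_ig_i$ depends only on $M$.

*Pruned designs.* Let $w$ be admissible and $m$-pruned. Let $i_1>\dots>i_r$, with $r\le m$, be the children of positive mass. The contribution of child $i_j$ to $U$ is at most $u_j=p_{i_j}(L+1)^2$, and it vanishes for $\theta\le x_{i_j}$. Put $h_j=\min(1,u_1+\dots+u_j)$, with $h_0=0$.

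Admissibility at $\theta=1$ gives $h_r=1$. At $\theta=x_{i_j}$ it gives $qz_{i_j}\ge1-h_{j-1}$; in particular $q>0$. The increments $e_j=h_j-h_{j-1}$ satisfy $0\le e_j\le u_j$ and sum to $1$. Therefore
$$
\sum_jz_{i_j}u_j\ge\frac1q\sum_je_j(1-h_{j-1})=\frac{1+\sum_je_j^2}{2q}\ge\frac{1+1/m}{2q}.
$$
By (7),
$$
|w|\ge2A\Big(q+\frac{L^2}{(L+1)^2}\,\frac{1+1/m}{q}\Big)\ge4A\,\frac L{L+1}\sqrt{1+\frac1m}.
$$
Taking $M$ and $L$ large, and then $P$ large, proves the claim for Gaussian leaves.

For another family, fix $\bar x\in I$ and replace each mean $\mu_\ell$ by $\bar x+t\mu_\ell$. As $t\to0$, the ratio $d(\bar x+tx,\bar x+ty)/t^2$ tends to $(x-y)^2/(2\sigma^2(\bar x))$, uniformly for bounded $x$ and $y$. By Lemma 2, $G_a/t^2$ converges uniformly on the simplex to a multiple of its Gaussian counterpart. So $T_m^*/T^*$ converges to its Gaussian value. ∎

## Appendix B. Correctness and Asymptotic Optimality of Algorithm 1

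We prove Theorem 6 using Lemmas 11 and 12 of Appendix C. The rounds use fresh samples, so we may regard them all as defined, whether or not they are reached. Write $T^*=T^*(\mu)$. If round $r$ reaches verification, let $Z_r=\sum_\ell N_\ell\,d(\nu'_\ell,\pi_r\mu_\ell)$.

**Probability of error.** The map $\pi_r$ is nondecreasing, so it commutes with minima and maxima. If $a\ne a^*(\mu)$, it follows that $\pi_r\mu\in\mathrm{Alt}_a$, and so $G_a(\nu',N)\le Z_r$. A wrong output in round $r$ thus requires $Z_r\ge\beta_r$. Apply Lemma 12 with $s=1/(1+\eta)$, conditionally on the exploration step. This event has probability at most $\delta2^{-r}$, and summing over $r$ gives $\delta$.

**Good rounds.** Consider a round $r$ such that $\mu\in J(\rho_r)^n$. Call it *good* if $k_r\,d(\nu_\ell,\mu_\ell)\le x_r$ for all $\ell$ and, should verification be reached, $Z_r\le y_r$. By Lemma 12, with $s=1/2$ for the second condition, it is bad with probability at most $2\eta8^{-r}$.

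In a good round, Lemma 11 and the choice of $k_r$ give, for every move $b$,
$$
\Big|\sqrt{G_b(\nu,w')}-\sqrt{G_b(\mu,w')}\Big|\le\eta\qquad\text{whenever }|w'|\le2^r. \tag{8}
$$
Let $T'=(1+\eta)(1+1/m)\,T^*/(1-\eta)^2$. A good round has the following two properties.

*(a) Verification is reached if $2^r\ge T'$, and $|w|\le T'$ whenever it is reached.* Suppose that $T^*\le2^r$, and apply (8) to optimal weights for $\mu$. This shows that $a^*(\mu)$ is the unique best move of $\nu$ and that $T^*(\nu)\le T^*/(1-\eta)^2$. Hence $|w|\le T'$. If instead $T^*>2^r$, verification requires $|w|\le2^r<T'$.

*(b) If verification is reached, the algorithm stops.* By (8), $\sqrt{G_a(\mu,w)}\ge1-\eta$. Since $N\ge s_rw$, Lemma 11 gives
$$
\sqrt{G_a(\nu',N)}\ge\sqrt{G_a(\mu,N)}-\sqrt{\rho_rZ_r}\ge(1-\eta)\sqrt{s_r}-\sqrt{\rho_ry_r}=\sqrt{\beta_r}.
$$

Let $R$ be the last round. For every $r$ with $2^r\ge T'$ and $\mu\in J(\rho_r)^n$, properties (a) and (b) give
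$$
\mathbb P_\mu(R>r)\le2\eta8^{-r}. \tag{9}
$$
Both conditions hold for large $r$, so the algorithm stops almost surely. It is therefore $\delta$-correct.

**Number of draws.** Assume now that $\mu\in J(1/\eta)^n$, so that the above applies to all rounds. The value of the absolute constant $C$ may change from line to line. Let $r_0$ be the first $r\ge1$ with $2^r\ge T'$. Then $2^{r_0}\le C\bar T$, and (9) gives $\mathbb E[R^2]\le C\log^2\bar T$.

Since $k_r\le C\eta^{-3}r2^r(r+\log(n/\eta))$, the expected number of exploration draws is at most
$$
n\sum_{r\le r_0}k_r+n\sum_{r>r_0}8^{-(r-1)}k_r\le Cn\bar T\eta^{-3}\log^2(n\bar T/\eta).
$$

A verification step uses at most $s_r|w|+n$ draws, and the term $n$ is at most the cost of the preceding exploration. From $(\sqrt u+\sqrt v)^2\le(1+\eta)u+(1+1/\eta)v$ we get
$$
s_r\le(1+C\eta)\log(1/\delta)+Cnr^2\eta^{-3}.
$$
In a bad round, verification has $|w|\le2^r$. By (a) and (b), a good round that reaches verification is the last one, and has $|w|\le T'$. The expected sum of the terms $s_r|w|$ is thus at most
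$$
\sum_{r\ge1}2\eta8^{-r}2^rs_r+T'\,\mathbb E[s_R]\le\Big[\Big(1+\frac1m\Big)T^*+C\eta\bar T\Big]\log\frac1\delta+Cn\bar T\eta^{-3}\log^2\bar T .
$$
This proves (3). With probability at least $1-\sum_r2\eta8^{-r}\ge1-\eta$, all rounds are good, and by (b) there is then a single verification.

**Asymptotic optimality.** Take $m=\infty$ and $\eta=\min(1/4,\log^{-1/4}(1/\delta))$. Any fixed $\mu$ lies in $J(1/\eta)^n$ for small $\delta$. Moreover $\eta\to0$ and $Q=o(\log(1/\delta))$, so (3) gives the claim. ∎

## Appendix C. Some Technical Lemmas

### C.1 Counting the Pieces

*Proof of Lemma 7.* If two functions have $p$ and $q$ pieces, their sum has $p+q$ pieces. Their minimum has $3(p+q)$ pieces, because distinct arcs meet at most twice.

We argue by induction on $k$, the case $k=1$ being given. Let $k\ge2$, and write the formula $F$ with binary operations. Descend from its root, always into the child with more inputs, until reaching a subformula $g$ with $j\le2k/3$ inputs. Then $j>k/3$.

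We claim that $F=\min(A,B+g)$, where each of $A$ and $B$ either is trivial ($A=+\infty$ or $B=0$) or is a formula that uses each of the other $k-j$ inputs at most once. This holds at $g$ with both terms trivial. It is preserved when we go up one step and combine with a sibling $h$, since
$$
\min\big(h,\min(A,B+g)\big)=\min\big(\min(h,A),\,B+g\big),
$$
$$
h+\min(A,B+g)=\min\big(h+A,\,(h+B)+g\big).
$$
Let $t=j/k\in[1/3,2/3]$. By the induction hypothesis, the number of pieces of $F$ is at most
$$
3\big(4(k-j)^5+2j^5\big)=2k^5\big(6(1-t)^5+3t^5\big).
$$
The last factor is convex in $t$, and equals $195/243$ and $102/243$ at the two endpoints. It is therefore less than $1$. ∎

### C.2 Regularity and Deviation Bounds

**Lemma 11.** *Let $J\subset I$ be an interval on which $\sigma_-^2\le\sigma^2\le\sigma_+^2$, and let $\rho=\sigma_+^2/\sigma_-^2$. On $J$, we have $d(x,y)\ge(x-y)^2/(2\sigma_+^2)$, and $\sqrt{d(x,\cdot)}$ is Lipschitz with constant $\sigma_+/(\sqrt2\,\sigma_-^2)$. For all $\nu,\mu\in J^n$, all $w\ge0$ and every move $a$,*
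$$
\Big|\sqrt{G_a(\nu,w)}-\sqrt{G_a(\mu,w)}\Big|\le\Big(\rho\sum_\ell w_\ell\,d(\nu_\ell,\mu_\ell)\Big)^{1/2}.
$$

*Proof.* We have $\partial_yd(x,y)=(y-x)/\sigma^2(y)$. Integrating gives the lower bound on $d$. Dividing by $2\sqrt d$ then gives the Lipschitz constant.

Next, $\partial_xd(x,y)=\xi(x)-\xi(y)$. Also $d(x,y)\ge\sigma_-^2(\xi(x)-\xi(y))^2/2$, because $\psi''\ge\sigma_-^2$ on the relevant range. So $\sqrt{d(\cdot,y)}$ is Lipschitz with constant $1/(\sqrt2\,\sigma_-)$. Together with the lower bound on $d$, this gives
$$
\big|\sqrt{d(x,y)}-\sqrt{d(x',y)}\big|\le\sqrt{\rho\,d(x,x')}\qquad\text{for }x,x',y\in J.
$$
By Minkowski's inequality, the claimed bound holds for the square roots of the costs of each fixed $\lambda\in J^n$. Both infima are attained in $J^n$: this follows from Lemma 2 when $a$ is the unique best move, and otherwise the vector of means is itself an alternative. ∎

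**Lemma 12.** *Let $\pi$ be the projection onto a closed interval contained in $I$. Let $\hat\mu_\ell$ be the empirical mean of a fixed number $N_\ell$ of draws of leaf $\ell$. Set $X_\ell=N_\ell\,d(\pi\hat\mu_\ell,\pi\mu_\ell)$, with $X_\ell=0$ if $N_\ell=0$. Then, for $t>0$ and $s\in(0,1)$,*
$$
\mathbb P(X_\ell\ge t)\le2e^{-t},\qquad\mathbb P\Big(\sum_\ell X_\ell\ge t\Big)\le\Big(\frac{1+s}{1-s}\Big)^ne^{-st}.
$$

*Proof.* The projection maps the segment from $\mu_\ell$ to $\hat\mu_\ell$ either to a point or to a subsegment with the same orientation. Hence $X_\ell\le N_\ell\,d(\hat\mu_\ell,\mu_\ell)$. The first bound is then Chernoff's inequality, applied on each side of $\mu_\ell$. Integrating it gives $\mathbb E[e^{sX_\ell}]\le1+2s/(1-s)$. The second bound follows by independence and Markov's inequality. ∎

### C.3 The Linear Program

*Proof of Proposition 9.* The tree has fewer than $2n$ nodes, which gives the size. The constraints force $z_{v,k}\le F_v(\theta_k)$, and they allow equality. So $w$ is feasible exactly when $D+U\ge1$ at all the levels $\theta_k$. In particular, a solution satisfies $|w|\le T^*(\mu)$.

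Let $\Delta=\theta_+-\theta_-$, and use the notation of Lemma 11 with $J=[\min_\ell\mu_\ell,\max_\ell\mu_\ell]$. Keeping a child of optimal value at each choice node gives a certificate whose means are at least $\theta_+$ below $a$, and at most $\theta_-$ elsewhere. Corollary 5, applied at the midpoint of $[\theta_-,\theta_+]$, then gives $T^*(\mu)\le8n\sigma_+^2/\Delta^2$.

By (2), $\sqrt{D+U}$ is a minimum of functions of the form $\big(\sum_{\ell\in S}w_\ell d_\ell\big)^{1/2}$. By Lemma 11 and Minkowski's inequality, it is Lipschitz on $J$ with constant
$$
\frac{\sigma_+\sqrt{|w|}}{\sqrt2\,\sigma_-^2}\le\frac{2\rho\sqrt n}{\Delta}.
$$
Every point of $[\theta_-,\theta_+]$ is within $\Delta/(2K)$ of a level. Hence $\sqrt{G_a(\mu,w)}\ge1-\rho\sqrt n/K\ge1-\eta$. ∎
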